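\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Bishop's factorization problem]{Lipschitz quasiconformal mappings of chord-arc domains and Bishop's factorization problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30C62, 30C35; Secondary 30C75, 28A80}
\keywords{quasiconformal, Lipschitz mapping, factorization theorem, $K=2$ conjecture, Brennan's conjecture, chord-arc curve, $A_\infty$-weight, barycentric extension}

\begin{abstract}
By a theorem of Bishop, every simply connected proper subdomain of the plane can be mapped onto the unit disk by a $K$-quasiconformal homeomorphism with bounded derivative, where $K$ is an absolute constant. The slit disk requires $K \geq 2$, and the sufficiency of $K=2$ would imply Brennan's conjecture. We prove that the optimal constant is strictly greater than $2$. Our example is a bounded chord-arc domain. It remains an example if the Lipschitz condition is weakened to a H\"older condition with exponent close to $1$, and if the dilatation is restricted only near the boundary.
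\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A conformal mapping of a simply connected domain $\Omega \subsetneq \mathbb C$ onto the unit disk $\mathbb D$ can have an unbounded derivative, and the size of this derivative is a classical subject of geometric function theory. Among quasiconformal mappings, one can always find one whose derivative is bounded. Bishop \cite{B1} proved that there is an absolute constant $K$ such that every conformal mapping $f:\mathbb D \to \Omega$ factors as $f=g \circ H$, where $H$ is a $K$-quasiconformal self-homeomorphism of $\mathbb D$ and the derivative of $g$ is bounded away from zero. Thus $G=g^{-1}$ is a $K$-quasiconformal homeomorphism of $\Omega$ onto $\mathbb D$ that is Lipschitz for the inner path metric of $\Omega$. We simply call such a mapping {\it Lipschitz}.

At the tip of a slit, the H\"older estimate for quasiconformal mappings forces $K \geq 2$. The problem of whether the factorization theorem holds with $K=2$, or at least with every $K>2$, goes back to \cite{B1}. It is shown there, by means of Astala's area distortion theorem \cite{As}, that an affirmative answer implies the conjecture of Brennan \cite{Br} that $(f^{-1})' \in L^p(\Omega)$ for $2 \leq p<4$.

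Bishop's mapping comes from the theorem of Sullivan \cite{Su} and Epstein and Marden \cite{EM} on the boundary of the hyperbolic convex hull of the complement of $\Omega$. The constant in that theorem was bounded by $7.82$ in \cite{B2}, and by $7.1695$ in Bridgeman, Canary and Yarmola \cite{BCY}. The conjecture that it equals $2$ was disproved by Epstein, Marden and Markovic \cite{EMM} in the equivariant setting, and by Epstein and Markovic \cite{EMk} in general, using the complement of a logarithmic spiral. These results concern one prescribed boundary correspondence, whereas the factorization problem allows us to choose it. Indeed, the spiral is no obstruction to factorization. The conformal mapping at its center is $z^\nu$ with $\re \nu \leq 2$, and for $\re \nu>1$ this is compensated by the radial stretching $z|z|^{\re \nu-1}$. To our knowledge, no lower bound beyond $2$ has been obtained for the factorization theorem.

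In this paper, we answer the problem in the negative. Let $d_\Omega(w)$ denote the distance from $w$ to $\partial \Omega$.

\begin{theorem}\label{main}
There exist a bounded chord-arc domain $\Omega$ and constants $K_0>2$ and $\alpha_0 \in (0,1)$ such that every $K_0$-quasiconformal homeomorphism $G$ of $\Omega$ onto $\mathbb D$ satisfies
$$
\sup_{w \in \Omega} \frac{1-|G(w)|}{d_\Omega(w)^{\alpha_0}}=\infty.
$$
In particular, no such $G$ is Lipschitz.
\end{theorem}

Section 3 uses a lemma from the proof of the chain rule for Carleson-type dilatations by Wei and Matsuzaki \cite[Section 4]{WM}. They trade the derivative of a hyperbolically bi-Lipschitz mapping of the half-plane for the difference quotients of its boundary values, and the barycentric extension supplies such a mapping for any quasisymmetric boundary values. In our problem, this device shows that the growth condition in Theorem \ref{main} depends only on the boundary extension of $G$ (Proposition \ref{criterion}). The following statement thus contains Theorem \ref{main}.

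\begin{theorem}\label{boundary}
There exist a bounded chord-arc domain $\Omega$ and constants $K_0>2$ and $\alpha_0 \in (0,1)$ with the following property. If a quasiconformal homeomorphism $G$ of $\Omega$ onto $\mathbb D$ is $K_0$-quasiconformal outside some compact subset of $\Omega$, then its extension to $\partial \Omega$ is not H\"older continuous of order $\alpha_0$.
\end{theorem}

For a conformal mapping $f$ of $\mathbb D$ onto a chord-arc domain, $|f'|$ is an $A_\infty$-weight on the unit circle $\mathbb S$ (see \cite[Chapter 7]{Po}). Hence a constant multiple of it is the derivative of a strongly quasisymmetric homeomorphism. For our domain, every quasisymmetric homeomorphism that is merely dominated by this weight lies far from the identity. The example is also stable under deformations whose dilatation is small near the boundary.

\begin{corollary}\label{cor}
Let $\Omega$ and $K_0$ be as in Theorem \ref{boundary}, and let $f:\mathbb D \to \Omega$ be conformal. Then:
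\begin{enumerate}
\item The boundary extension $h$ of any $K_0$-quasiconformal self-homeomorphism of $\mathbb D$ satisfies $\sup_I |h(I)|/\int_I|f'|=\infty$, where $I$ ranges over the arcs of $\mathbb S$;
\item There is $K_1>1$ such that if a quasiconformal self-homeomorphism $F$ of $\mathbb C$ is $K_1$-quasiconformal in a neighborhood of $\partial \Omega$, then no $2K_1$-quasiconformal homeomorphism of $F(\Omega)$ onto $\mathbb D$ is Lipschitz.
\end{enumerate}
\end{corollary}

The idea behind Theorem \ref{boundary} can be described informally as follows. Attach a short branch to one side of a slit, and bend the slit near the branch in the optimal way. A $2$-quasiconformal mapping can then just manage not to expand at either tip, but this determines the mapping almost completely. On the {\it other} side of the slit, there is a place where it must expand by a definite factor. We attach a second, much shorter branch there, and repeat the whole pattern at each of the three tips.

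The repetition at the tips follows the dandelion construction of Carleson and Makarov \cite{CM}, who also studied the extremal problem for conformal mappings with two tips. The estimates use the length--area method for weighted families of curves, in the spirit of Jenkins \cite{Je}. The new ingredient is the interaction of two branches across the slit. We do not compute $K_0$, and the exact value of the optimal constant remains unknown. Our example does not contradict the assertion of Brennan's conjecture.

The remaining sections are arranged as follows.
(Section 2): We collect the standard facts on quasiconformal mappings that are used later.
(Section 3): The growth condition is transferred to the boundary, and Theorem \ref{main} and Corollary \ref{cor} are deduced from Theorem \ref{boundary}.
(Section 4): We construct a tree with three tips, together with a test function of small Dirichlet integral.
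(Section 5): The domain $\Omega$ is built from this tree.
(Section 6): We show that the expansion grows by a fixed factor in each generation, which proves Theorem \ref{boundary}.

\section{Preliminaries}

We write $\mathbb U$ for the upper half-plane, $D(p,r)$ for the open disk with center $p$ and radius $r$, and $z=x+iy$. Double integrals are taken with respect to area. The notation $A \asymp B$ means that $A/B$ lies between two positive constants.

\subsection{Quasidisks and chord-arc domains}
A {\it quasidisk} is the image of a disk under a quasiconformal self-homeomorphism of the Riemann sphere. A conformal mapping of $\mathbb U$ onto a quasidisk extends quasiconformally to the sphere.

\begin{definition}
A bounded Jordan domain is a {\it chord-arc domain} if there is a constant $C$ such that any two points $p,q$ of its boundary are joined by a boundary arc of length at most $C|p-q|$.
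\end{definition}

Chord-arc domains are quasidisks. A quasiconformal homeomorphism between Jordan domains extends to a homeomorphism of their closures, which we denote by the same letter. A $K$-quasiconformal mapping is H\"older continuous of order $1/K$ on compact subsets of its domain. See \cite{Ah, LV, Po} for these facts.

\subsection{Length and area}
If $F$ is $K$-quasiconformal on an open set $D$ and $u$ is locally Lipschitz on $F(D)$, then $u \circ F \in W^{1,2}_{\rm loc}(D)$ and
\begin{equation}\label{dirichlet}
\iint_D |\nabla (u \circ F)|^2 \leq K \iint_{F(D)} |\nabla u|^2.
\end{equation}
We also use the length--area inequality in the following form.

\begin{lemma}\label{LA}
Let $F$ be a $K$-quasiconformal mapping of a half-annulus $\{\xi \in \mathbb U: r<|\xi|<r'\}$ into $\mathbb C \setminus \{0\}$. Let $\ell(s)$ be the length, in the metric $|dw|/|w|$, of the image of the half-circle $|\xi|=e^s$. If these images lie in $\{q \leq |w| \leq q'\}$ for all $s$ in a measurable set $J$, then
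$$
\int_J \ell(s)^2 ds \leq 2\pi^2K \log (q'/q).
$$
\end{lemma}

\begin{proof}
In logarithmic coordinates on both sides, the Schwarz inequality gives
$$
\ell(s)^2 \leq \pi \int_0^\pi |DF(s+it)|^2dt \leq \pi K\int_0^\pi J_F(s+it)dt
$$
for almost every $s$. The annulus has area $2\pi\log(q'/q)$ in this metric.
\end{proof}

We normalize the modulus of a ring domain so that $\{1<|z|<R\}$ has modulus $\log R$. The next statement is a consequence of the extremal property of the Teichm\"uller ring (see \cite[Chapter III]{Ah}).

\begin{proposition}\label{ring}
There is an absolute constant $C$ such that every ring domain of modulus $m>C$ separating a point $t$ from $\infty$ contains a round annulus with center $t$ and modulus $m-C$.
\end{proposition}

\subsection{Bi-Lipschitz extensions}
Let $H$ be a quasiconformal self-homeomorphism of $\mathbb U$ fixing $\infty$, and let $h$ be its boundary extension. The barycentric extension $e(h)$ of Douady and Earle \cite{DE} is quasiconformal, and is bi-Lipschitz for the hyperbolic metric. Since $H$ and $e(h)$ have the same boundary values, the hyperbolic distance between $H(z)$ and $e(h)(z)$ is bounded. This follows from the compactness and M\"obius invariance of the family of $K$-quasiconformal mappings that fix the boundary pointwise.

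For $z \in \mathbb U$, put $I_z=[x-y,x+y]$. The following is \cite[Lemma 13]{WM}.

\begin{lemma}\label{ratio}
If $H$ is in addition bi-Lipschitz for the hyperbolic metric, then $\im H(z)/\im z \asymp |h(I_z)|/|I_z|$ on $\mathbb U$.
\end{lemma}

\section{Passage to the boundary: Proofs of Theorem \ref{main} and Corollary \ref{cor}}

In this section, we reduce all our results to Theorem \ref{boundary}.

\begin{proposition}\label{criterion}
Let $G$ be a quasiconformal homeomorphism of a bounded quasidisk $\Omega$ onto $\mathbb D$, and let $0<\alpha \leq 1$. Then $(1-|G(w)|)/d_\Omega(w)^\alpha$ is bounded on $\Omega$ if and only if $G$ is H\"older continuous of order $\alpha$ on $\partial \Omega$.
\end{proposition}

\begin{proof}
Fix $p \in \partial \Omega$. Take a conformal mapping $f:\mathbb U \to \Omega$ with $f(\infty)=p$, and a M\"obius transformation $\Theta:\mathbb D \to \mathbb U$ with $\Theta(G(p))=\infty$. Let $h$ be the boundary extension of $H=\Theta \circ G \circ f$. Lemma \ref{ratio} applied to $e(h)$ gives
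$$
\im H(z) \asymp \im e(h)(z) \asymp |h(I_z)|.
$$
Hence, for $z$ in any bounded subset of $\mathbb U$,
$$
1-|G(f(z))| \asymp |G(f(x+y))-G(f(x-y))|.
$$

Since $f$ extends quasiconformally to the sphere and $\Omega$ is bounded, $f$ is quasisymmetric on bounded subsets of $\overline{\mathbb U}$. The distance $d_\Omega(f(z))$ lies between $\min_{|z'-z|=y}|f(z')-f(z)|$ and $|f(x)-f(z)|$. Therefore, for the same $z$,
$$
d_\Omega(f(z)) \asymp |f(x+y)-f(x-y)|.
$$
These two relations show that each condition in the statement implies the other outside any neighborhood of $p$. Using two different points $p$ completes the proof.
\end{proof}

If $G$ is Lipschitz, then integration along a shortest segment from $w$ to $\partial\Omega$ gives $1-|G(w)| \leq Cd_\Omega(w)$. Thus Theorem \ref{main} follows from Theorem \ref{boundary} and Proposition \ref{criterion}.

\begin{proof}[Proof of Corollary \ref{cor}]
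If the supremum in (1) were finite, then $h \circ f^{-1}$ would be Lipschitz on $\partial \Omega$ for arc length, and hence for the Euclidean distance. This contradicts Theorem \ref{boundary}.

For (2), choose $K_1>1$ with $2K_1^2 \leq K_0$ and $1/K_1 \geq \alpha_0$. Suppose that $G:F(\Omega) \to \mathbb D$ is $2K_1$-quasiconformal and Lipschitz. By Proposition \ref{criterion}, it is Lipschitz on $F(\partial \Omega)$. Then $G \circ F$ is H\"older continuous of order $1/K_1$ on $\partial \Omega$, and is $K_0$-quasiconformal outside a compact subset of $\Omega$. This again contradicts Theorem \ref{boundary}.
\end{proof}

\section{A tree with three tips}

In this section, we first describe the optimal shape of one short branch, and then combine two of them.

\subsection{The model of a branch}
On the right half-plane, we consider
$$
\Psi(z)=\sqrt{1+z^2}+\log\frac{z}{1+\sqrt{1+z^2}}, \qquad \Psi'(z)^2=1+z^{-2},
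$$
with the principal branches. This function is familiar from the asymptotic theory of Bessel functions (see \cite{Ol}). It is the Schwarz--Christoffel mapping onto
$$
\Sigma=\{\re \zeta>0\} \cup \{|\im \zeta|<\pi/2\}.
$$
It commutes with complex conjugation, and sends $(0,i]$ onto the horizontal ray and $[i,i\infty)$ onto the vertical ray of $\partial \Sigma$ that end at $i\pi/2$. On $\{|z|>1\}$ it continues to an odd holomorphic function, with
\begin{equation}\label{expansion}
\Psi(z)=z-\frac{1}{2z}+O(z^{-3}) \quad (z \to \infty).
\end{equation}
The set
$$
E=\{z \neq 0:\re \Psi(|x|+iy)<0\} \cup \{0\}
$$
is a bounded domain symmetric in both axes. By reflection in $(-i,i)$, the function $\exp \Psi$ extends to a conformal mapping $\Phi:E \to \mathbb D$. It is real on the real axis, with $\Phi(0)=0$ and $\Phi'(0)=e/2$.

Fix a smooth function $\chi:[0,\infty) \to [0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For large $R$, set $\Psi_R(z)=z+\chi(|z|/R)(\Psi(z)-z)$ and
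$$
V_R(z)=\im \Psi_R(|x|+iy), \qquad W_R(z)=\operatorname{sgn}(x) \max\{\re \Psi_R(|x|+iy),0\}.
$$
Then $V_R=y$ and $W_R=x$ for $|z| \geq 2R$. The function $V_R$ will be used in the domain of a quasiconformal mapping, and $W_R$ in its range. We put
$$
\kappa=\log 2-\tfrac32.
$$

\begin{lemma}\label{model}
For every $\eta>0$, the following hold if $R$ is sufficiently large:
\begin{enumerate}
\item $\Psi_R$ is a diffeomorphism of the right half-plane onto $\Sigma$;
\item $\displaystyle \iint_{q<|z|<2R}|\nabla V_R|^2 \leq 4\pi R^2+2\pi\Big(\log\frac1q+\kappa+\eta\Big)$ for all small $q>0$;
\item $\displaystyle \iint_{|z|<2R}|\nabla W_R|^2 \leq 4\pi R^2+\pi+2\pi\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{expansion}, $g=\Psi_R \circ \Psi^{-1}$ is defined for $|\zeta|>R/2$, and is the identity for $R/2<|\zeta|<3R/4$. We extend it to $\mathbb C$ by the identity. Its differential is $I+O(R^{-2})$ everywhere, so $g$ is a diffeomorphism of $\mathbb C$. It commutes with $\zeta \mapsto -\bar\zeta$ and preserves the right half-plane. Since $\Psi_R=g \circ \Psi$ outside $E$ and $\Psi_R=\Psi$ in $E$, we obtain (1).

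For $|z|<R$, we have $|\nabla V_R|=|\nabla W_R|=|1+z^{-2}|^{1/2}$ almost everywhere outside $E$. The integral of the square of this function over $D(0,R) \setminus E$ is the area enclosed by $\Psi(\partial D(0,R))$. By \eqref{expansion} and the area formula, this is $\pi R^2+O(R^{-2})$. In $E$, we have $W_R=0$ and
$$
\iint_{E \setminus D(0,q)}|\nabla V_R|^2=\iint_{E \setminus D(0,q)}|\Phi'/\Phi|^2=2\pi\log\frac{2}{eq}+o(1) \quad (q \to 0).
$$

On the annulus $R<|z|<2R$, we write $\Psi_R=z+\psi$. Then $V_R=y+\im\psi$, $W_R=x+\re\psi$, and $|D\psi|=O(R^{-2})$. Moreover, $\psi=0$ on the outer circle, and $\psi(Re^{it})=-e^{-it}/(2R)+O(R^{-3})$ on the inner one. The divergence theorem gives
$$
\iint \partial_y \im \psi=-\frac{\pi}{2}+O(R^{-2}), \qquad \iint \partial_x \re \psi=\frac{\pi}{2}+O(R^{-2}).
$$
Thus the Dirichlet integrals of $V_R$ and $W_R$ over this annulus are $3\pi R^2-\pi+O(R^{-2})$ and $3\pi R^2+\pi+O(R^{-2})$, respectively. Adding the contributions proves (2) and (3).
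\end{proof}

\begin{definition}
A {\it profile} with tips $z_1,\dots,z_n$ is a real function $U$ that is locally Lipschitz off the tips and equals $\im z$ outside some disk $D(0,M)$ containing them. We always take $M \geq 2\pi$. For small $q_j>0$, its {\it excess} is
$$
\mathcal E(U;q_1,\dots,q_n)=\iint_{D(0,M) \setminus \bigcup D(z_j,q_j)}|\nabla U|^2-\pi M^2,
$$
which does not depend on $M$.
\end{definition}

The basic example is $U_R(z)=V_R(z-i\pi/2)+\pi/2$, whose tip is $i\pi/2$. By Lemma \ref{model} (1), its zero set consists of a piecewise smooth arc, equal to the real axis outside a bounded set, and a vertical segment that joins the upper side of this arc to the tip. On the vertical ray above the tip, $U_R \geq \pi$. By Lemma \ref{model} (2),
\begin{equation}\label{onetip}
\mathcal E(U_R;q) \leq 2\pi\Big(\log\frac1q+\kappa+\eta\Big).
\end{equation}
The profile $-U_R(-z)$ has the same excess, and its segment lies on the lower side.

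\subsection{Insertion of a profile}
Let $\varphi$ be a real function that is harmonic near a point $p$. Assume that $\varphi(p)=0$, and that its linear part at $p$ is $l(z)=\im(c(z-p))$ with $c \neq 0$. Given a profile $U$ and a small number $b>0$, we set $s=bM/|c|$ and
$$
\widetilde \varphi(z)=
\begin{cases}
b\,U\big(c(z-p)/b\big), & |z-p| \leq s,\\
\varphi(z)+\chi(|z-p|/s)(l(z)-\varphi(z)), & |z-p| \geq s.
\end{cases}
$$
We say that $\widetilde\varphi$ is obtained by {\it inserting} $U$ at $p$ with size $b$. In the next lemma, the implied constants depend only on $M$ and the germ of $\varphi$ at $p$.

\begin{lemma}\label{insert}
For all sufficiently small $b$, the following hold:
\begin{enumerate}
\item The zero set of $\widetilde \varphi$ in $\{s \leq |z-p| \leq 2s\}$ consists of two smooth arcs joining the two boundary circles;
\item $\widetilde \varphi(p+it/c)=t+O(t^2)$ for small real $t$ with $|t| \geq bM$;
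\item The Dirichlet integral of $\widetilde \varphi$ over $D(p,2s)$, with disks of small radii $q_j$ about its tips removed, is
$$
\iint_{D(p,2s)}|\nabla \varphi|^2+b^2\,\mathcal E\big(U;|c|q_1/b,\dots,|c|q_n/b\big)+O(b^4).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\varphi^*=\varphi+\chi(|z-p|/s)(l-\varphi)$ on all of $D(p,2s)$. Since $\varphi^*-l=O(|z-p|^2)$ and $\nabla(\varphi^*-l)=O(b)$, we have (1) and (2). The function $\varphi^*-\varphi$ vanishes on $\partial D(p,2s)$, and $\varphi$ is harmonic. Hence the Dirichlet integral of $\varphi^*$ exceeds that of $\varphi$ by $\iint|\nabla(\varphi^*-\varphi)|^2=O(b^4)$. Finally, $\widetilde\varphi$ differs from $\varphi^*$ only in $D(p,s)$, where $\varphi^*=l$. Scaling gives (3).
\end{proof}

\subsection{Two branches on opposite sides}
The gain $c_0a^2$ in the following proposition is the source of the inequality $K_0>2$.

\begin{proposition}\label{tree}
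There are constants $b,c_0 \in (0,1)$ and $C_0>0$ with the following property. For a sufficiently small $a>0$, put $a_0=1$, $a_1=a$, $a_2=ab$, and $\Delta=D(1,C_0a)$. Then there exist a tree $T$ with tips $w_0=0$ and $w_1,w_2 \in \Delta$, and a locally Lipschitz function $u \geq 0$ on $\mathbb C \setminus \{w_0,w_1,w_2\}$, such that:
\begin{enumerate}
\item $T$ consists of a piecewise smooth arc from $0$ to $\infty$ and two disjoint segments attached to its opposite sides, whose free ends are $w_1$ and $w_2$. Outside a compact subset of $\Delta$, $T$ coincides with $[0,\infty)$ and $u(w)=|\arg w|$.
\item $u=0$ on $T \setminus \{w_0,w_1,w_2\}$, and $|\nabla u(w)|=O(1/|w-w_j|)$ near each $w_j$.
\item For $j=0,1,2$, there is a path $\Lambda_j$ from $w_j$ to $\infty$, avoiding the other tips, on which $u \geq \pi a_j$. The path $\Lambda_0$ is the negative real axis.
\item For all small $q_0,q_1,q_2$ and large $q_\infty$, the Dirichlet integral of $u$ over the set $\{|w| \leq q_\infty,\ |w-w_j| \geq q_j\ (j=0,1,2)\}$ is at most
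$$
2\pi\Big\{\log\frac{q_\infty}{q_0}+\sum_{j=1}^2 a_j^2\Big(\log\frac{a_j}{q_j}+\kappa\Big)-c_0a^2\Big\}.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{expansion}, the point $z_*=\Psi^{-1}(t-i\pi/2)$ satisfies $|\arg z_*|<\pi/4$ if $t>0$ is large. We fix such a point. Then $\re z_*^{-2}>0$, and hence
\begin{equation}\label{theta}
\theta=|\Psi'(z_*)|=|1+z_*^{-2}|^{1/2}>1.
\end{equation}
For large $R_1$, the function $U_{R_1}$ is harmonic near $p=z_*+i\pi/2$ and vanishes at $p$. Its linear part there has the coefficient $c=\Psi'(z_*)$, and its germ at $p$ does not depend on $R_1$.

Let $U$ be obtained from $U_{R_1}$ by inserting $-U_{R_2}(-z)$ at $p$ with size $b$. It is a profile with two tips $z_1=i\pi/2$ and $z_2$. Its zero set is an arc with two segments attached to opposite sides. By \eqref{onetip} and Lemma \ref{insert},
$$
\mathcal E(U;q_1,q_2) \leq 2\pi\Big(\log\frac1{q_1}+\kappa+\eta_1\Big)+2\pi b^2\Big(\log\frac{b}{\theta q_2}+\kappa+\eta_2\Big)+O(b^4),
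$$
where $\eta_j$ can be made arbitrarily small by increasing $R_j$. We choose the parameters in the following order. First we take $R_2$ with $\eta_2=\frac14\log\theta$. Then we take $b$ so small that the last term is at most $\frac{\pi}{2}b^2\log\theta$. Finally, we take $R_1$ with $\eta_1=\frac14b^2\log\theta$. With $c_0=\frac18b^2\log\theta$, we obtain
\begin{equation}\label{twotip}
\mathcal E(U;q_1,q_2) \leq 2\pi\Big\{\log\frac1{q_1}+\kappa+b^2\Big(\log\frac{b}{q_2}+\kappa\Big)-2c_0\Big\}.
\end{equation}

On the vertical ray above $z_1$, we still have $U \geq \pi$. We next find a path from $z_2$ on which $U \leq -\pi b$. By the definition of $U$ and Lemma \ref{insert} (2), this inequality holds on the segment from $z_2$ to $p'=p-it_0/c$, where $t_0>0$ is small and independent of $b$. Moreover, $U_{R_1}(p') \leq -t_0/2$. From $p'$ we follow the curve that $\Psi_{R_1}(\,\cdot-i\pi/2)$ sends onto a vertical ray pointing downward. On this curve $U_{R_1} \leq -t_0/2$. For small $b$, it therefore avoids the disk in which $U_{R_1}$ was modified. It eventually enters a lower half-plane in which $U=\im z \leq -\pi$, and there we lead it to the imaginary axis. Thus, for a large $M$, the disk $\overline{D(0,M)}$ contains a path from $z_1$ to $iM$ with $U \geq \pi$, and a path from $z_2$ to $-iM$ with $U \leq -\pi b$.

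Now $U$ and $M$ are fixed. We insert $U$ into the principal value $\varphi(w)=\arg w$ at the point $1$ with size $a$; here $c=1$. Let $u=|\widetilde\varphi|$, $w_j=1+az_j$ for $j=1,2$, and $C_0=3M$. Let $T$ be the zero set of $u$ together with the three tips. Then (1) and (2) hold. For (3), we continue the two paths vertically from $1 \pm iaM$ to $\infty$, using Lemma \ref{insert} (2).

The Dirichlet integral of $\arg w$ over $\{q_0 \leq |w| \leq q_\infty\}$ is $2\pi\log(q_\infty/q_0)$. The insertion adds $a^2\mathcal E(U;q_1/a,q_2/a)+O(a^4)$ to it. Hence (4) follows from \eqref{twotip} for small $a$.
\end{proof}

\section{The self-similar domain}

We set $\eta=c_0/8$ and fix $R$ for which Lemma \ref{model} holds with this $\eta$. We then take $a$ so small that Proposition \ref{tree} applies and $2Ra<1$. Further smallness conditions on $a$, depending only on $C_0$ and $c_0$, will appear in Lemma \ref{position}.

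Choose $A>2$ so that the disks $\overline{D(w_j,2/A)}$ are disjoint and each meets $T$ in a radius. We also require the disks about $w_1$ and $w_2$ to lie in $\Delta$, and the disk about $w_0$ to miss $\Delta$. Let $\omega_j$ be the unit vector along the radius from $w_j$, so that $\omega_0=1$.

The last parameter is a large number $L$. From now on, the symbols $O$ and $o$ refer to $L \to \infty$ with all the preceding data fixed. We put
$$
\delta=L^{-2}, \qquad K_0=2+L^{-2}.
$$

We thicken $T$ slightly to a closed set $X$ with the following properties, where $0<\beta \leq \delta$. The boundary $\partial X$ consists of four smooth arcs, running successively through $\infty,w_1,w_0,w_2,\infty$ and otherwise disjoint. Outside $\Delta$, the set $X$ coincides with $\{|\arg w| \leq \beta\}$. In $D(w_j,1/A)$, it coincides with the sector of vertex $w_j$, direction $\omega_j$ and half-angle $\beta$. Finally,
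\begin{equation}\label{thin}
u \leq \delta \quad \text{on } X \setminus \{w_0,w_1,w_2\}.
\end{equation}
This last property holds for any sufficiently thin thickening, by Proposition \ref{tree} (1) and (2).

Let $B=\overline{D(0,e^L)}$ and
$$
S_j(w)=w_j+e^{-2L}\omega_jw \quad (j=0,1,2).
$$
For a word $v=j_1 \cdots j_n$ in the letters $0,1,2$, we write $S_v=S_{j_1} \circ \cdots \circ S_{j_n}$ and $p_v=S_v(0)$. Note that $p_{vj}=S_v(w_j)$ and $p_{v0}=p_v$.

The arc $\partial X \cap B$ meets each disk $S_j(B)$ in two radii. We replace them by $S_j(\partial X \cap B)$, which has the same end points, and repeat this in all the disks $S_v(B)$. The disks of each generation are disjoint, and their diameters tend to $0$. Hence we obtain in the limit a Jordan arc $\Gamma \subset B$ with end points $e^{L \pm i\beta}$ such that $\Gamma \cap S_v(B)=S_v(\Gamma)$. It contains all the points $p_v$, and
\begin{equation}\label{order}
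p_v \text{ lies between } p_{v1} \text{ and } p_{v2} \text{ on } \Gamma.
\end{equation}
We prolong $\Gamma$ along the rays $\arg w=\pm\beta$ up to the circle $|w|=e^{2L}$, and close it up with the longer arc of this circle.

\begin{definition}
The domain $\Omega$ is the interior of this Jordan curve.
\end{definition}

We introduce the sets
\begin{gather*}
P=\{|w| \leq e^{2L}/A,\ |w-w_j| \geq Ae^{-2L}\ (j=0,1,2)\},\\
N=\{A \leq |w| \leq e^{2L}/A\}, \qquad N'=\{e^{L/2} \leq |w| \leq e^{3L/2}\}.
\end{gather*}
The regions $S_v(P)$ and $S_{vj}(P)$ overlap in the annulus $S_{vj}(N)$, where $S_v(X)$ and $S_{vj}(X)$ are the same sector. By induction on the length of $v$, we have
\begin{equation}\label{similar}
\Omega \cap S_v(P)=S_v(P \setminus X).
\end{equation}

\begin{lemma}\label{chordarc}
For large $L$, $\Omega$ is a chord-arc domain.
\end{lemma}

\begin{proof}
Since $3e^{-2L}<1$, the arcs approximating $\Gamma$ have bounded length, so $\Gamma$ is rectifiable. Given distinct points $p,q \in \Gamma$, take the longest word $v$ with $p,q \in S_v(B)$. After applying $S_v^{-1}$, we may assume that they do not lie in the same disk $S_j(B)$. If $|p-q|$ is less than a small constant $c$, then both points lie in $P$, where $\Gamma$ consists of four disjoint smooth arcs. They are then joined by a subarc of length at most $2|p-q|$. If $|p-q| \geq c$, we use the finite length of $\Gamma$. Finally, outside $D(0,A)$ the curve $\partial\Omega$ consists of two segments and a circular arc meeting at right angles.
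\end{proof}

\section{Growth of the expansion: Proof of Theorem \ref{boundary}}

Let $G$ be as in Theorem \ref{boundary}. After composing it with a M\"obius transformation, we regard it as a mapping onto $\mathbb U$ with $G(-e^{2L})=\infty$. We consider only words $v$ that are so long that $G$ is $K_0$-quasiconformal in $\Omega \cap S_v(D(0,e^{2L}))$. All error terms below are uniform in $G$, in $v$, and in the radii involved.

\subsection{Preimages of half-circles}
Put $t_v=G(p_v) \in \mathbb R$ and
$$
\sigma(v,r)=G^{-1}\big(\{\xi \in \overline{\mathbb U}:|\xi-t_v|=r\}\big).
$$

\begin{definition}
A radius $r$ is {\it admissible} for $v$ if $\sigma(v,r) \subset S_v(N')$. Its lower and upper {\it expansions} are
$$
\lambda_-(v,r)=\frac{r}{\max_{\sigma(v,r)}|w-p_v|}, \qquad \lambda_+(v,r)=\frac{r}{\min_{\sigma(v,r)}|w-p_v|}.
$$
\end{definition}

Suppose that a circle $\partial D(p_v,q)$ lies in $S_v(P)$ and misses $S_v(\Delta)$. This is the case for all such circles in $S_v(N)$. By \eqref{similar}, it meets $\Omega$ in a single cross-cut. Hence the parts of $\Omega$ inside and outside of it are connected. The inner part accumulates at $p_v$, and the outer part at $G^{-1}(\infty)$. Consequently,
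\begin{equation}\label{sep}
\begin{aligned}
\sigma(v,r) \cap D(p_v,q)=\emptyset \ &\Longrightarrow\ |G-t_v|<r \text{ on } \overline\Omega \cap D(p_v,q),\\
\sigma(v,r) \subset \overline{D(p_v,q)} \ &\Longrightarrow\ |G-t_v|>r \text{ on } \overline\Omega \setminus \overline{D(p_v,q)}.
\end{aligned}
\end{equation}

\begin{lemma}\label{many}
Let $A \leq q<q' \leq e^{2L}/A$. The set of $s$ for which $\sigma(v,e^s)$ lies in $S_v(\{q<|w|<q'\})$ contains an interval of length at least $\frac16\log(q'/q)-C$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
The part of $\Omega$ in this annulus is conformally a rectangle of length $\log(q'/q)$ and width $2\pi-2\beta$. Its image under $G$, the mirror image, and two real intervals together form a ring domain separating $t_v$ from $\infty$. By symmetry and $K_0 \leq 3$, its modulus is at least
$$
\frac{\pi\log(q'/q)}{K_0(2\pi-2\beta)} \geq \frac16\log\frac{q'}{q}.
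$$
Now apply Proposition \ref{ring}.
\end{proof}

For a fixed $v$, we write $\sigma_s=S_v^{-1}(\sigma(v,e^s))$. Let $m_-(s)$ and $m_+(s)$ be the minimum and the maximum of $\log|w|$ on $\sigma_s$, and put $\omega(s)=m_+(s)-m_-(s)$. Let $\ell(s)$ be the length of $\sigma_s$ in the metric $|dw|/|w|$. If $\sigma_s$ meets the negative real axis and its end points satisfy $|\arg w| \leq \beta'$, then the argument varies by at least $2\pi-2\beta'$ along it. Hence
\begin{equation}\label{pyth}
\ell(s)^2 \geq (2\pi-2\beta')^2+\omega(s)^2.
\end{equation}

We set $\gamma=c_0a^2/4$. The next lemma shows that little is lost in passing from the upper expansion to the lower one.

\begin{lemma}\label{neck}
If $L$ is sufficiently large, then each $v$ has admissible radii $r$ and $r'$ such that $\lambda_-(v,r') \geq e^{-\gamma/2}\lambda_+(v,r)$.
\end{lemma}

\begin{proof}
By Lemma \ref{many}, $e^s$ is admissible for all $s$ in an interval $J$ of length at least $L/6-C$. By \eqref{sep}, each such $\sigma_s$ meets the negative real axis. Thus \eqref{pyth} holds with $\beta'=\beta$.

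Suppose that the assertion fails. Then $s'-m_+(s')<s-m_-(s)-\gamma/2$ for all $s,s' \in J$. This implies $\omega>\gamma/2$ on $J$. It also implies, for $s_1<s_2$ in $J$,
$$
m_+(s_2)-m_-(s_1) \leq s_2-s_1+\omega(s_1)+\omega(s_2).
$$
By \eqref{sep}, we have $m_-(s_1) \leq \log|w| \leq m_+(s_2)$ on $\sigma_s$ for $s_1 \leq s \leq s_2$. Therefore Lemma \ref{LA} gives
$$
(2\pi-2\beta)^2(s_2-s_1)+\int_{s_1}^{s_2}\omega^2 \leq 2\pi^2K_0\big(s_2-s_1+\omega(s_1)+\omega(s_2)\big).
$$
For large $L$, we have $2\pi^2K_0-(2\pi-2\beta)^2 \leq \gamma^2/8 \leq \omega^2/2$ on $J$. It follows that
$$
\int_{s_1}^{s_2}\omega^2 \leq 12\pi^2(\omega(s_1)+\omega(s_2)).
$$

Let $s_0$ be the center of $J$, and put $Y(t)=\int_{s_0-t}^{s_0+t}\omega^2$. Then $Y^2 \leq 288\pi^4Y'$ for $0<t<|J|/2$, and $Y(1) \geq \gamma^2/2$. Integrating $Y'/Y^2$ from $1$, we obtain $|J|/2 \leq 1+576\pi^4/\gamma^2$. This is impossible for large $L$.
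\end{proof}

\subsection{From one generation to the next}
The main estimate is the following.

\begin{proposition}\label{step}
Let $L$ be sufficiently large. If $r_\infty$ is admissible for $v$ and $r_j$ is admissible for $vj$ $(j=0,1,2)$, then
$$
\max_j \lambda_+(vj,r_j) \geq e^\gamma\lambda_-(v,r_\infty).
$$
\end{proposition}

We prepare some notation and two lemmas for its proof. We replace $\Omega$ by $S_v^{-1}(\Omega)$, and $G$ by a positive multiple of $G \circ S_v-t_v$. This multiplies all expansions by the same factor, so we may assume that $\lambda_-(v,r_\infty)=1$. We write
$$
t_j=G(w_j), \qquad q_\infty=\max_{\sigma(v,r_\infty)}|w|, \qquad q_j=\min_{\sigma(vj,r_j)}|w-w_j|, \qquad \lambda_j=\frac{r_j}{q_j}.
$$
Then $t_0=0$ and $r_\infty=q_\infty$, and we have to show that $\max_j\log\lambda_j \geq \gamma$. The numbers $q_\infty$ and $1/q_j$ lie in $[e^{L/2},e^{3L/2}]$. By \eqref{order}, $t_1$ and $t_2$ have opposite signs.

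We apply Lemma \ref{many} to $v$ with the annulus $A<|w|<e^{L/2}$, and to each $vj$ with the annulus $e^{3L/2}<|w|<e^{2L}/A$. In view of \eqref{sep}, this shows that
\begin{equation}\label{scales}
|t_j|/r_\infty=o(1), \qquad r_0/|t_j|=o(1), \qquad r_j/|t_j|=o(1) \qquad (j=1,2).
\end{equation}

For large $L$, each $\Lambda_j$ contains a subpath $\Lambda_j'$ in $P$ that joins the circle $|w-w_j|=Ae^{-2L}$ to the circle $|w|=e^{2L}/A$. It lies in $\Omega$ by \eqref{thin} and \eqref{similar}. By \eqref{sep},
\begin{equation}\label{ridge}
G(\Lambda_j') \text{ joins } \{|\xi-t_j|<r_j\} \text{ to } \{|\xi|>r_\infty\} \text{ in } \mathbb U.
\end{equation}

\begin{lemma}\label{energy}
We have
$$
\log\lambda_0+\sum_{j=1}^2a_j^2\log\lambda_j \geq c_0a^2+\sum_{j=1}^2a_j^2(\log|t_j|-\eta)-o(1).
$$
\end{lemma}

\begin{proof}
Let
$$
D=\{\xi \in \mathbb U:|\xi|<r_\infty,\ |\xi-t_j|>r_j\ (j=0,1,2)\}.
$$
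By \eqref{sep}, $G^{-1}(\overline D)$ lies in the set of Proposition \ref{tree} (4), and hence in $P$. We define a continuous function on $\overline D$ by
$$
\phi=\Big(1-\frac{\delta}{\pi a_2}\Big)^{-1}\max\{u \circ G^{-1}-\delta,0\}.
$$
It vanishes on $\overline D \cap \mathbb R$ by \eqref{thin}, and $\phi \geq \pi a_j$ on $G(\Lambda_j') \cap D$. The bound in Proposition \ref{tree} (4) is $O(L)$, while $\delta=K_0-2=L^{-2}$. Hence \eqref{dirichlet} gives
\begin{equation}\label{upper}
\frac{1}{4\pi}\iint_D|\nabla\phi|^2 \leq \log\frac{q_\infty}{q_0}+\sum_{j=1}^2a_j^2\Big(\log\frac{a_j}{q_j}+\kappa\Big)-c_0a^2+o(1).
\end{equation}

For a lower bound, we use the coordinate $z=\log\xi$. Then $D$ becomes the rectangle
$$
Q=(\log r_0,\log r_\infty) \times (0,\pi)
$$
with two small sets removed about the points $\zeta_j=\log t_j$ $(j=1,2)$. These points lie on {\it opposite} horizontal sides of $Q$. Hence the half-disks $Q \cap D(\zeta_j,2Ra_j)$ are disjoint, and by \eqref{scales} they stay away from the vertical sides. The set removed about $\zeta_j$ lies within distance $(1+o(1))r_j/|t_j|$ of $\zeta_j$. For large $L$, it is therefore contained in $E_j=Q \cap (\zeta_j+a_jE)$.

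We first estimate the integral over $Q'=Q \setminus (E_1 \cup E_2)$. Define
$$
\tau(z)=\re\zeta_j+a_jW_R\big((z-\zeta_j)/a_j\big)
$$
in the half-disk about $\zeta_j$, and $\tau(z)=x$ elsewhere. This is a Lipschitz function, constant on each $E_j$. By Lemma \ref{model} (3),
$$
\iint_{Q'}|\nabla\tau|^2 \leq \pi\log\frac{r_\infty}{r_0}+\pi\sum_{j=1}^2a_j^2\Big(\frac12+\eta\Big).
$$
Let $s \in (\log r_0,\log r_\infty)$ be different from $\re\zeta_1$ and $\re\zeta_2$. By Lemma \ref{model} (1), the level set $\{\tau=s\}$ is a smooth arc in $Q'$ joining the two horizontal sides. It meets the image of $\Lambda_0'$ by \eqref{ridge}. Thus $\phi$ vanishes at both ends of the arc and is at least $\pi$ at some point of it. Since $\phi$ is absolutely continuous on almost all of these arcs, the coarea formula yields
$$
\iint_{Q'}|\nabla\phi||\nabla\tau| \geq 2\pi\log\frac{r_\infty}{r_0}.
$$
From $|\nabla\phi|^2 \geq 4|\nabla\phi||\nabla\tau|-4|\nabla\tau|^2$, we conclude that
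\begin{equation}\label{lower1}
\frac1{4\pi}\iint_{Q'}|\nabla\phi|^2 \geq \log\frac{r_\infty}{r_0}-\sum_{j=1}^2a_j^2\Big(\frac12+\eta\Big).
\end{equation}

Next, the function $\Phi((z-\zeta_j)/a_j)$ maps $E_j$ conformally onto a half of $\mathbb D$. The removed set goes into the concentric half-disk of radius
$$
\varrho_j=(1+o(1))\frac{e\,r_j}{2a_j|t_j|}.
$$
By \eqref{ridge}, each half-circle of radius $\varrho \in (\varrho_j,1)$ meets the image of $\Lambda_j'$. Hence the variation of $\phi$ on it is at least $2\pi a_j$. By the Schwarz inequality, the contribution of $E_j$ to $\frac{1}{4\pi}\iint_D|\nabla\phi|^2$ is at least
\begin{equation}\label{lower2}
\frac1{4\pi}\int_{\varrho_j}^1\frac{(2\pi a_j)^2}{\pi\varrho}\,d\varrho=a_j^2\Big(\log\frac{a_j|t_j|}{r_j}+\log2-1\Big)-o(1).
\end{equation}

Adding \eqref{lower1} and \eqref{lower2} for $j=1,2$, we obtain
$$
\frac1{4\pi}\iint_D|\nabla\phi|^2 \geq \log\frac{r_\infty}{r_0}+\sum_{j=1}^2a_j^2\Big(\log\frac{a_j|t_j|}{r_j}+\kappa-\eta\Big)-o(1).
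$$
The constant $\kappa$ here is the same as in \eqref{upper}. Comparing the two bounds and using $r_\infty=q_\infty$ proves the lemma.
\end{proof}

It remains to see that $t_1$ and $t_2$ cannot be much closer to the origin than $w_1$ and $w_2$ are.

\begin{lemma}\label{position}
Suppose that $a$ is sufficiently small in terms of $C_0$ and $c_0$, and that $L$ is sufficiently large. If $\log\lambda_0 \leq a^2$, then $\log|t_j| \geq -\eta$ for $j=1,2$.
\end{lemma}

\begin{proof}
In this proof, $C$ denotes constants depending only on $C_0$. Put $\varepsilon=2C_0a$. We may assume that $\beta \leq \varepsilon \leq 1/(16\pi)$. On $\Delta$, both $|\log|w||$ and $|\arg w|$ are less than $\varepsilon$.

Let $\log r_0<s<\log r_\infty$. The arc $\sigma_s$ lies in $\{q_0 \leq |w| \leq q_\infty\}$ by \eqref{sep}, and it meets the negative real axis by \eqref{ridge}. Each of its end points lies on one of the rays $\arg w=\pm\beta$ or in $\Delta$. Hence \eqref{pyth} always holds with $\beta'=\varepsilon$, and it holds with $\beta'=\beta$ if $\sigma_s$ misses $\Delta$.

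Let $J$ be the set of those $s$ for which $|\log|w|| \leq 2$ on $\sigma_s$. Since $\ell(s) \geq \pi$, Lemma \ref{LA} shows that $|J| \leq 24$. If $\sigma_s$ meets $\Delta$ and $s \notin J$, then $\omega(s) \geq 1$, and so $8\pi\varepsilon \leq \omega(s)^2/2$. In every case, we therefore have
$$
\ell(s)^2 \geq (2\pi-2\beta)^2+\tfrac12\omega(s)^2-8\pi\varepsilon\,1_J(s).
$$

Suppose that $\log r_0 \leq s_0<\log r_\infty$, that $q \geq q_0$, and that $|w| \geq q$ on $\sigma_s$ for all $s \in (s_0,\log r_\infty)$. Lemma \ref{LA} gives
$$
(2\pi-2\beta)^2(\log r_\infty-s_0)+\frac12\int_{s_0}^{\log r_\infty}\omega^2 \leq 2\pi^2K_0\log\frac{q_\infty}{q}+192\pi\varepsilon.
$$
Here $\log(q_\infty/q) \leq 3L$, and consequently $\log r_\infty-s_0=O(L)$. Since $r_\infty=q_\infty$ and $\beta \leq K_0-2=L^{-2}$, it follows for large $L$ that
\begin{equation}\label{defect}
\frac12\int_{s_0}^{\log r_\infty}\omega^2 \leq 4\pi^2(s_0-\log q)+Ca.
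\end{equation}

We first use \eqref{defect} with $s_0=\log r_0$ and $q=q_0$. By the assumption on $\lambda_0$, the integral of $\omega^2$ over the whole interval is at most $Ca$. Fix $j \in \{1,2\}$. In view of \eqref{scales}, this interval contains a point $s_1$ with
$$
\log|t_j|<s_1<\log|t_j|+a^{1/3}, \qquad \omega(s_1) \leq Ca^{1/3}.
$$
If $m_+(s_1) \leq -\varepsilon$, then \eqref{sep} for the circle $|w|=e^{-\varepsilon}$ would give $|t_j|>e^{s_1}$, which is false. Hence $m_-(s_1)>-\varepsilon-\omega(s_1)$. By \eqref{sep} again, we may use \eqref{defect} with $s_0=s_1$ and $\log q=-\varepsilon-\omega(s_1)$. Its left side is non-negative, so $s_1 \geq -Ca^{1/3}$. Thus $\log|t_j| \geq -Ca^{1/3}$, and this is at least $-\eta$ for small $a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Suppose that $\log\lambda_j<\gamma$ for $j=0,1,2$. Since $\gamma \leq a^2$, Lemma \ref{position} applies. We have $a_1^2+a_2^2 \leq 2a^2<1$ and $\eta=c_0/8$. Hence Lemma \ref{energy} gives
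$$
(1+2a^2)\gamma \geq c_0a^2-4\eta a^2-o(1)=2\gamma-o(1).
$$
This is false for large $L$.
\end{proof}

\subsection{Conclusion}
We now fix $L$ so large that Lemmas \ref{chordarc} and \ref{neck} and Proposition \ref{step} hold. This choice does not depend on $G$. It determines the chord-arc domain $\Omega$ and the constant $K_0=2+L^{-2}$. We set
$$
\alpha_0=1-\frac{\gamma}{8L}.
$$

\begin{proof}[Proof of Theorem \ref{boundary}]
For every sufficiently long word $v$, choose radii $r_v$ and $r_v'$ as in Lemma \ref{neck}. By Proposition \ref{step}, there is a letter $j$ such that
$$
\lambda_-(vj,r'_{vj}) \geq e^{-\gamma/2}\lambda_+(vj,r_{vj}) \geq e^{\gamma/2}\lambda_-(v,r_v').
$$
By iteration, there are a constant $c>0$ and, for all large $n$, words $v(n)$ of length $n$ with
$$
\lambda_-(v(n),r'_{v(n)}) \geq ce^{n\gamma/2}.
$$

Let $p_n=p_{v(n)}$, and let $p_n'$ be an end point of $\sigma(v(n),r'_{v(n)})$. Both points lie on $\Gamma$, and $|p_n-p_n'| \geq e^{-2Ln}$ by admissibility. Therefore
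$$
\frac{|G(p_n)-G(p_n')|}{|p_n-p_n'|^{\alpha_0}} \geq ce^{n\gamma/2}|p_n-p_n'|^{1-\alpha_0} \geq ce^{n\gamma/4} \to \infty.
$$
The M\"obius transformation that takes $\mathbb U$ back to $\mathbb D$ is bi-Lipschitz on the compact interval $G(\Gamma)$. Hence the original mapping is not H\"older continuous of order $\alpha_0$ on $\partial\Omega$.
\end{proof}

\begin{remark}
For a single branch, the leading terms of the upper and lower estimates in Lemma \ref{energy} agree. With two branches, the supports of the two modifications overlap in the plane containing $\Omega$, which produces the factor $\theta$ of \eqref{theta}. In the half-plane, the corresponding supports are disjoint, because the branches lie on opposite sides of the slit. The proof rests on this difference.
\end{remark}

\end{document}
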